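\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Det}{\mathfrak{Det}\,}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Convex integration with boundary data in dimension two]
{The Monge-Amp\`ere system in dimension two:\\ convex integration with boundary data\\ and the critical exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flexibility of the two-dimensional Monge-Amp\`ere system, in its von K\'arm\'an form, with prescribed boundary values. In every codimension $k\geq 2$, a smooth nondegenerate subsolution is a uniform limit of $\C^{1,1/2}$ solutions with the same boundary values. Higher regularity is governed by an explicit function of the boundary data. If this function is positive, flexibility holds in $\C^{1,\alpha}$ for all $\alpha<1$. If it is negative at one point, the boundary value problem has no $\C^{1,\alpha}$ solution with $\alpha>1/2$. In particular, flexibility up to $\C^{1,1}$ holds for all data exactly on uniformly convex domains. The proof rests on a convex integration theorem in which the defect is allowed to vanish.
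\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Monge-Amp\`ere system in dimension $2$ and codimension $k\geq1$:
\begin{equation}\label{MA}
\Det\nabla^2v\doteq\langle\partial_{11}v,\partial_{22}v\rangle-|\partial_{12}v|^2=f\quad\mbox{ in }\omega\subset\R^2,\qquad v:\omega\to\R^k,
\end{equation}
and with the von K\'arm\'an system:
\begin{equation}\label{VK}
\E(v,w)\doteq\frac12(\nabla v)^T\nabla v+\sym\nabla w=A\quad\mbox{ in }\omega,\qquad w:\omega\to\R^2.
\end{equation}
A weak solution of (\ref{MA}) is a field $v$ with $-\frac12\mathrm{curl}\,\mathrm{curl}\,((\nabla v)^T\nabla v)=f$ in distributions. Thus (\ref{VK}) implies (\ref{MA}) with $f=-\mathrm{curl}\,\mathrm{curl}\,A$.

\medskip

\noindent Lewicka proved in \cite[Theorem 1.1]{Lew} that if $A\in\C^\beta$ and the defect $\D=A-\E(v,w)$ is positive definite on $\bar\omega$, then $(v,w)$ is a uniform limit of $\C^{1,\alpha}$ solutions, for $\alpha<\min\{\frac\beta2,\frac{1}{1+4/k}\}$. The second bound has since been raised to:
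$$\alpha_k\doteq\frac13\;\mbox{ for } k=1,\qquad \alpha_k\doteq1\;\mbox{ for } k\geq2,$$
by Cao, Hirsch and Inauen \cite{CHI} and by Inauen and Lewicka \cite{IL}, respectively. See \cite{LP} for the first result of this kind, and \cite{CHIL} for higher dimensions. These theorems give no exact control of the boundary values. Indeed, a pair whose defect is positive definite on $\partial\omega$ cannot share its boundary values with a solution, because those values determine the tangential component of $\E$.

\medskip

\noindent Our purpose is to obtain flexibility with the boundary values preserved, and to find its limits. Let $\omega$ be a smooth bounded domain. We write $'$ for the arclength derivative along $\partial\omega$, $\tau$ for the unit tangent and $n$ for the inner unit normal. The curvature is defined by $\tau'=\kappa n$, so that $\kappa>0$ for a disc. For a matrix $B$ we write $B_{\xi\xi'}=\langle B\xi,\xi'\rangle$. Define on $\partial\omega$:
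\begin{equation}\label{Bdef}
\B\doteq|v''|^2+2\kappa\big(\langle w'',n\rangle-\kappa A_{nn}-2(\partial_\tau A)_{\tau n}+(\partial_nA)_{\tau\tau}\big).
\end{equation}
This function depends only on $A$ and on the boundary values of $v$ and $w$. Here is our main result:

\begin{theorem}\label{th_main}
Let $\omega\subset\R^2$ be a smooth bounded domain. Let $v\in\C^\infty(\bar\omega,\R^k)$, $w\in\C^\infty(\bar\omega,\R^2)$ and $A\in\C^\infty(\bar\omega,\R^{2\times2}_\sym)$ be such that $\D=A-\E(v,w)$ satisfies, for some $c>0$:
\begin{equation}\label{sub}
\D\geq c\,\dist(\cdot,\partial\omega)\,\Id_2\;\mbox{ in }\omega,\qquad \D_{\tau\tau}=0\;\mbox{ on }\partial\omega.
\end{equation}
Consider the Dirichlet problem:
\begin{equation}\label{DP}
\E(\tilde v,\tilde w)=A\;\mbox{ in }\bar\omega,\qquad(\tilde v,\tilde w)=(v,w)\;\mbox{ on }\partial\omega.
\end{equation}
Call it flexible in $\C^{1,\alpha}$ if $(v,w)$ is a uniform limit of its $\C^{1,\alpha}(\bar\omega)$ solutions. Then:
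\begin{itemize}
\item[(i)] If $k\geq2$, then (\ref{DP}) is flexible in $\C^{1,1/2}$.
\item[(ii)] If $k\geq2$ and $\B>0$ on $\partial\omega$, then (\ref{DP}) is flexible in $\C^{1,\alpha}$ for every $\alpha<1$. The condition $\B>0$ holds automatically wherever $\kappa>0$.
\item[(iii)] Let $k\geq1$. If at some point of $\partial\omega$ either $\B<0$ or $\B=\kappa=0$, then (\ref{DP}) has no solution in $\C^{1,\alpha}(\bar\omega)$ for any $\alpha>1/2$.
\item[(iv)] If $k=1$, and either $\omega$ is convex or $\D=0$ on $\partial\omega$, then (\ref{DP}) is flexible in $\C^{1,\alpha}$ for every $\alpha<1/3$.
\end{itemize}
\end{theorem}

\noindent The second condition in (\ref{sub}) is necessary for the solvability of (\ref{DP}). The first is a nondegenerate form of $\D\geq0$, which is necessary for flexibility. The critical exponent of a domain is now determined:

\begin{corollary}\label{cor_sharp}
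Let $k\geq2$. If $\kappa>0$ on $\partial\omega$, then (\ref{DP}) is flexible in $\C^{1,\alpha}$ for all $\alpha<1$ and all data satisfying (\ref{sub}). On every other smooth bounded domain, it is flexible in $\C^{1,\alpha}$ for all such data if and only if $\alpha\leq1/2$.
\end{corollary}

\noindent In codimension one, very weak solutions with Dirichlet data were constructed by Cao for the Monge-Amp\`ere equation (see the account in \cite{CW}), and by Li and Qiu \cite{LQ} for the $2$-Hessian equation. For isometric immersions, the comparison of extrinsic and geodesic curvature in extension problems goes back to Jacobowitz \cite{Jac} and, in class $\C^1$, to Hungerb\"uhler and Wasem \cite{HW}. The function $\B$ plays the role of the difference of the squares of these two curvatures. Defects that degenerate at the boundary were treated by Cao and Sz\'ekelyhidi \cite{CS}. De Lellis and Inauen \cite{DI}, and Cao and Inauen \cite{CI}, showed that the induced connection along the boundary is the Levi-Civita connection when $\alpha>1/2$, and that this may fail for $\alpha<1/2$ in high codimension. Part (iii) is the counterpart of their rigidity statement, and its proof is elementary.

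The new contributions are (i) and (ii): the critical exponent $1/2$ is attained, already in codimension $2$, and flexibility persists up to $\C^{1,1}$ once the obstruction is strictly avoided. We know of no earlier flexibility result for (\ref{DP}) with $\alpha\geq1/2$.

\medskip

\noindent Two questions are not settled here. For $k=1$ we do not improve the exponent $1/3$ of \cite{CHI}, so a gap remains between (iii) and (iv). For $k\geq2$ and $\alpha>1/2$, we do not treat the borderline case in which $\min\B=0$ and $\kappa<0$ at all zeros of $\B$.

\subsection{Overview of the paper: sections \ref{sec_step} and \ref{sec_stage}}

We call $r:\R^2\to[0,1]$ a {\em length scale} if $r$ is $\frac12$-Lipschitz, the set $U=\{r>0\}$ is bounded, and $r$ is smooth on $U$ with $|\nabla^jr|\leq C_jr^{1-j}$ for all $j$. Given an integer $N$, a number $\mu\geq1$ and a smooth field $f$ on $U$, define the function:
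$$|f|_\mu\doteq\max_{0\leq j\leq N}\,(r/\mu)^j|\nabla^jf|.$$
Given also $\Sigma\geq1$ and a positive function $\rho$, we call $v\in\C^\infty(U,\R^k)$ {\em $(\rho,\mu)$-admissible} if on $U$:
\begin{equation}\label{adm}
|\nabla^2v^1|_\mu\leq\frac{\rho\mu}{r},\qquad\max\Big\{\Sigma\,|\partial_{11}v^2|_\mu,\;|\partial_{12}v^2|_\mu,\;\frac1\Sigma|\partial_{22}v^2|_\mu\Big\}\leq\frac{\rho\mu}{r}.
\end{equation}
Here $v^1,v^2$ are components of $v$, and the second condition is omitted when $k=1$. Section \ref{sec_step} provides the tools for the following ``stage'', which is proved in section \ref{sec_stage}:

\begin{theorem}\label{th_stage}
Fix a length scale $r$, exponents $\beta\in(0,2]$ and $\alpha\in(0,\alpha_k)$, and a compact set $K$ of positive definite matrices in $\R^{2\times 2}_\sym$. There is $N\geq2$ such that for all $M\geq1$ and $\eta\in(0,1)$ one can find $\Lambda,\Sigma,C>1$, with $\Lambda^{-2\alpha}\leq\eta$, having the following property.

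Let $\mu\geq1$ and $\rho=\delta r^{\beta/2}$ with $\delta\in(0,1]$. Let $v,w,F$ be smooth on $U$, where $v$ is $(\rho,\mu)$-admissible, $F/\rho^2$ takes values in $K$, and $|F|_\mu\leq M\rho^2$. Then there are $\tilde v,\tilde w$, smooth on $U$, such that $\tilde v$ is $(\Lambda^{-\alpha}\rho,\Lambda\mu)$-admissible, $\tilde v^i=v^i$ for $i>2$, and:
\begin{align}
&|\E(\tilde v,\tilde w)-\E(v,w)-F|_{\Lambda\mu}\leq\eta\,(\Lambda^{-\alpha}\rho)^2,\label{st1}\\
&|\tilde v-v|_{\Lambda\mu}\leq C\frac{\rho r}{\mu},\qquad|\tilde w-w+(\nabla v)^T(\tilde v-v)|_{\Lambda\mu}\leq C\frac{\rho^2r}{\mu}.\label{st2}
\end{align}
\end{theorem}

\noindent The mechanism that produces the exponents is borrowed. The unbalanced bounds on $\nabla^2v^2$ in (\ref{adm}) come from \cite{IL}, the absorption of errors by the last corrugation from \cite{CHI}, the iterated integration by parts from \cite{CHI2,CHIL}, and the treatment of non-oscillatory errors from \cite{Kal}. What we add is a local version, in which amplitude and frequency follow the length scale $r$. The frequency is constant on each dyadic layer $\{r\sim2^{-m}\}$. Corrugations on neighbouring layers are given disjoint supports, so that they do not interact; this device is reminiscent of the Mikado flows of \cite{DS}.

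\subsection{Overview of the paper: sections \ref{sec_NK} to \ref{sec_app}}

In section \ref{sec_NK} we iterate the stage. The result replaces uniform positivity of the defect by a bound on the ratio of its eigenvalues:

\begin{theorem}\label{th_NK}
Let $v\in\C^\infty(\R^2,\R^k)$ and $w\in\C^\infty(\R^2,\R^2)$. Let $\beta\in(0,2]$ and let $\D\in\C^\beta(\R^2,\R^{2\times2}_\sym)$ be compactly supported, with $\D\geq c|\D|\,\Id_2$ for some $c>0$. Assume that:
\begin{equation}\label{range}
0<\alpha\leq\frac\beta2,\qquad\alpha<\alpha_k.
\end{equation}
Then for every $\epsilon>0$ there exist $\tilde v,\tilde w$ such that $\tilde v-v$ and $\tilde w-w$ belong to $\C^{1,\alpha}(\R^2)$, vanish together with their gradients on $\{\D=0\}$, and satisfy:
$$\|\tilde v-v\|_0+\|\tilde w-w\|_0\leq\epsilon,\qquad\E(\tilde v,\tilde w)=\E(v,w)+\D\;\mbox{ in }\R^2.$$
\end{theorem}

\noindent This contains the flexibility theorems of \cite{Lew,CHI,IL} quoted above. Indeed, let $v,w\in\C^1(\bar\omega)$ and $A\in\C^\beta(\bar\omega)$ have positive definite defect on $\bar\omega$. After extension and mollification, $v$ and $w$ are smooth and $A-\E(v,w)>0$ in a neighbourhood of $\bar\omega$. Now take $\D=\chi\,(A-\E(v,w))$, where $\chi\geq0$ is a cut-off supported in that neighbourhood and equal to $1$ on $\bar\omega$.

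\medskip

\noindent Section \ref{sec_main} contains the proof of Theorem \ref{th_main}. We modify the subsolution in a thin boundary layer so that its defect becomes comparable to $\dist(\cdot,\partial\omega)^\beta\,\Id_2$. For $k\geq 2$ this can always be done with $\beta=1$. To reach $\beta=2$, the new normal derivative of $v$ must solve a quadratic equation, whose discriminant is $\B$. In section \ref{sec_app} we apply the result to the Dirichlet problem for (\ref{MA}).

\subsection{Notation}
The space $\C^\beta$ is $\C^{0,\beta}$ for $\beta\leq1$, and $\C^{1,\beta-1}$ for $1<\beta\leq2$. Fields on $\bar\omega$ are restrictions of fields on $\R^2$, and $\|\cdot\|_0$ is the supremum norm. Matrices carry the operator norm. We write $\xi\odot\xi'=\sym(\xi\otimes\xi')$ and $u\cdot\nabla^2v=\sum_iu^i\nabla^2v^i$. For a positive function $g$ on $U$:
$$f=O_\mu(g)\quad\mbox{ means that }\quad|\nabla^jf|\leq C_j\,g\,(\mu/r)^j\;\mbox{ on }U,\mbox{ for all }j\geq0.$$
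In sections \ref{sec_step} and \ref{sec_stage}, constants depend neither on $\delta$ nor on the frequencies and their ratios.

\section{Convex integration: the ``step'' at a variable scale and preparatory statements}\label{sec_step}

All perturbations will be computed from the following identity, valid for smooth $v$ and for $w,u,Z$ of class $\C^1$:
\begin{equation}\label{pert}
\E\big(v+u,\,w+Z-(\nabla v)^Tu\big)-\E(v,w)=\frac12(\nabla u)^T\nabla u-u\cdot\nabla^2v+\sym\nabla Z.
\end{equation}
We begin by attaching a length scale to a defect.

\begin{lemma}\label{lem_scale}
Let $\varrho\in\C^\beta(\R^2)$ be nonnegative and compactly supported, with $\beta\in(0,2]$. There is a length scale $r$ with $C^{-1}\varrho\leq r^\beta\leq C\varrho$.
\end{lemma}
\begin{proof}
We have $\varrho(x)+\varrho(2y-x)-2\varrho(y)\leq C|x-y|^\beta$. Since $\varrho\geq0$, this gives:
$$\varrho(x)^{1/\beta}\leq C\big(\varrho(y)^{1/\beta}+|x-y|\big).$$
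Hence $\varrho(x)^{1/\beta}$ is comparable to the distance from $(x,0)\in\R^3$ to the graph $X$ of $\varrho^{1/\beta}$. By \cite[Chapter VI, Theorem 2]{Stein}, there is a smooth function $d$ on $\R^3\setminus X$, comparable to $\dist(\cdot,X)$, with $|\nabla^jd|\leq C_j\dist(\cdot,X)^{1-j}$. Extend it by $0$ and let $r(x)$ be a small multiple of $d(x,0)$.
\end{proof}

\noindent From now on, a length scale $r$ is fixed. Note that $\frac12r(x)\leq r\leq\frac32r(x)$ on the ball $B(x,r(x))$, and that $r^p=O_1(r^p)$ for $p\in\R$. Take $\zeta\in\C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\zeta(\cdot+m)^2=1$, and put $\zeta_m=\zeta(m+\log_2r)$. Then:
$$\sum_m\zeta_m^2=1\;\mbox{ on }U,\qquad\zeta_m=O_1(1)\;\mbox{ uniformly in }m,\qquad\frac12<2^mr<2\;\mbox{ on }\mathrm{supp}\,\zeta_m.$$
Only consecutive $\zeta_m$ have overlapping supports. Given $N\geq 2$, choose $\phi\in\C^\infty_c(B(0,\frac12))$ with integral $1$ and vanishing moments of orders $1\ldots N$. With $\phi_l=l^{-2}\phi(\cdot/l)$, define:
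$$S_\lambda f=\sum_m\zeta_m^2\,\big(f*\phi_{2^{-m}/\lambda}\big)\quad\mbox{ on }U,\quad\mbox{ for }\lambda\geq1.$$

\begin{lemma}\label{lem_moll}
Let $1\leq\mu\leq\lambda$.
\begin{itemize}
\item[(i)] Let $g$ be a constant multiple of a fixed power of $r$. If $|f|\leq g$, then $S_\lambda f=O_\lambda(g)$. If $|f|_\mu\leq g$, then $|f-S_\lambda f|_\lambda\leq C(\mu/\lambda)^Ng$.
\item[(ii)] If $f\in\C^\beta(\R^2)$, then $|f-S_\mu f|\leq C(r/\mu)^\beta$ and $S_\lambda f-S_\mu f=O_\lambda((r/\mu)^\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $x\in\mathrm{supp}\,\zeta_m$, and put $l=2^{-m}/\lambda$ and $l'=2^{-m}/\mu$. These numbers are comparable to $r(x)/\lambda$ and $r(x)/\mu$, and the convolutions at $x$ only involve values in $B(x,r(x))$. Part (i) follows from the Leibniz rule and the usual bounds:
$$|\nabla^j(f*\phi_l)|\leq C_jl^{-j}\sup|f|,\qquad|\nabla^j(f-f*\phi_l)|\leq Cl^{N-j}\sup|\nabla^Nf|\quad(j\leq N),$$
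with suprema over that ball. For (ii), subtract from $f$ its Taylor polynomial at $x$, of degree $0$ if $\beta\leq 1$ and of degree $1$ otherwise. Both convolutions preserve this polynomial. At $x$ we obtain $|f-f*\phi_{l'}|\leq C(l')^\beta$ and:
$$|\nabla^j(f*\phi_l-f*\phi_{l'})|\leq C_j\big(l^{\beta-j}+(l')^{\beta-j}\big)\leq 2C_j(l')^\beta l^{-j}.$$
The Leibniz rule concludes the proof.
\end{proof}

\noindent Next comes a version of the standard decomposition into primitive matrices.

\begin{lemma}\label{lem_dec}
Let $K$ be a compact set of positive definite matrices in $\R^{2\times2}_\sym$. There are unit vectors $\xi_1,\ldots,\xi_I$, none parallel to $\xi_{I+1}\doteq e_2$, and smooth positive functions $\mathfrak a_i$ on a neighbourhood of $K$, such that on this neighbourhood $B=\sum_{i=1}^{I+1}\mathfrak a_i(B)^2\,\xi_i\otimes\xi_i$.
\end{lemma}
\begin{proof}
Let $B_0>0$. Apply $B_0^{1/2}$ to three unit vectors at mutual angles $2\pi/3$, chosen so that no image is parallel to $e_2$. The tensor squares of the images form a basis of $\R^{2\times2}_\sym$, in which all matrices near $B_0$ have positive coordinates. A partition of unity now gives directions $\xi_1,\ldots,\xi_I$ and smooth nonnegative coefficients on a neighbourhood of $K$. Apply this decomposition to $B-c\sum_{i=1}^{I+1}\xi_i\otimes\xi_i$ with small $c>0$. Then $B$ has $I+1$ coefficients, each at least $c$, and we take their square roots.
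\end{proof}

\noindent Fix a smooth $1$-periodic function $\Gamma$ such that:
$$\mathrm{supp}\,\Gamma\subset\Big(\frac14,\frac12\Big)+\Z,\qquad\int_0^1\Gamma=0,\qquad\int_0^1(\Gamma')^2=2.$$
Observe that $\Gamma(t)$ and $\Gamma(2t)$ have disjoint supports. With $c_0=\frac12\int_0^1\Gamma^2$, set:
$$Q_\lambda(a)=c_0\sum_m(2^m\lambda)^{-2}\,\nabla(\zeta_ma)\otimes\nabla(\zeta_ma).$$

\begin{lemma}\label{lem_step}
Fix non-parallel unit vectors $\xi,e\in\R^2$ and $\theta\in\{1,2\}$. Let $1\leq\mu\leq\lambda$, $\nu=\mu/\lambda$ and $\rho=\delta r^{\beta/2}$. Assume that a function $a$ and a symmetric matrix field $H$ satisfy:
$$a=O_\mu(\rho),\quad H_{\xi\xi}=O_\mu\Big(\frac{\rho\lambda}r\Big),\quad H_{\xi\xi^\perp}=O_\mu\Big(\nu\frac{\rho\lambda}r\Big),\quad H_{\xi^\perp\xi^\perp}=O_\mu\Big(\nu^\theta\frac{\rho\lambda}r\Big).$$
Then there are $u\in\C^\infty(U,\R)$ and $Z\in\C^\infty(U,\R^2)$ such that:
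\begin{equation}\label{step}
\frac12\nabla u\otimes\nabla u-uH+\sym\nabla Z=a^2\xi\otimes\xi+Q_\lambda(a)+g\,e\otimes e+O_\lambda(\nu^N\rho^2),
\end{equation}
where:
\begin{equation}\label{step2}
g=O_\lambda(\nu^\theta\rho^2),\quad Z=O_\lambda\Big(\frac{\rho^2r}\lambda\Big),\quad\partial_{\xi^\perp}^ju=O_\lambda\Big(\frac{\rho r}\lambda\Big(\frac\mu r\Big)^j\Big)\;\mbox{ for }j=0,1,2.
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} Write $a_m=\zeta_ma$, $\ell_m=2^m\lambda$ and $t_m=\ell_m\langle x,\xi\rangle$. On $\mathrm{supp}\,\zeta_m$, the frequency $\ell_m$ is comparable to $\lambda/r$. Define:
$$u=\sum_m\ell_m^{-1}a_m\Gamma(t_m).$$
The bounds on $u$ follow at once. The summands have pairwise disjoint supports, because $t_{m+1}=2t_m$. Therefore $\frac12\nabla u\otimes\nabla u-uH-a^2\xi\otimes\xi-Q_\lambda(a)$ is the sum over $m$ of:
$$\Big(\frac{(\Gamma')^2}2-1\Big)a_m^2\,\xi\otimes\xi+\Gamma\Gamma'\,\frac{a_m}{\ell_m}\,\xi\odot\nabla a_m+\Big(\frac{\Gamma^2}2-c_0\Big)\frac{\nabla a_m\otimes\nabla a_m}{\ell_m^2}-\Gamma\,\frac{a_m}{\ell_m}H,$$
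with the profiles evaluated at $t_m$. Each of these four terms has the form $\gamma_0(t_m)B_0$. Here $\gamma_0$ is periodic with mean zero, while $B_0$ is supported in $\mathrm{supp}\,\zeta_m$ and obeys:
\begin{equation}\label{B0}
B_0=O_\mu(\rho^2),\qquad(B_0)_{\xi\xi^\perp}=O_\mu(\nu\rho^2),\qquad(B_0)_{\xi^\perp\xi^\perp}=O_\mu(\nu^\theta\rho^2).
\end{equation}

{\bf 2.} Every symmetric matrix splits linearly as $B=\xi\odot\mathsf L(B)+\mathsf P(B)\,e\otimes e$, where:
$$\mathsf P(B)=\frac{B_{\xi^\perp\xi^\perp}}{\langle e,\xi^\perp\rangle^2},\qquad\langle\mathsf L(B),\xi^\perp\rangle=2B_{\xi\xi^\perp}-2\mathsf P(B)\langle e,\xi\rangle\langle e,\xi^\perp\rangle.$$
Let $\gamma_{j+1}$ be the mean-zero primitive of $\gamma_j$, and let $B_{j+1}=-\ell_m^{-1}\sym\nabla\mathsf L(B_j)$. Then:
$$\gamma_j(t_m)B_j=\sym\nabla\big(\ell_m^{-1}\gamma_{j+1}(t_m)\mathsf L(B_j)\big)+\gamma_j(t_m)\mathsf P(B_j)\,e\otimes e+\gamma_{j+1}(t_m)B_{j+1}.$$
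By (\ref{B0}), we have $B_j=O_\mu(\nu^j\rho^2)$ and $\mathsf P(B_0)=O_\mu(\nu^\theta\rho^2)$. Moreover $\mathsf P(B_1)$ is a constant multiple of $\ell_m^{-1}\partial_{\xi^\perp}\langle\mathsf L(B_0),\xi^\perp\rangle=O_\mu(\nu^2\rho^2)$. Hence $\mathsf P(B_j)=O_\mu(\nu^\theta\rho^2)$ for every $j$. Put:
$$Z=-\sum\ell_m^{-1}\gamma_{j+1}(t_m)\mathsf L(B_j),\qquad g=\sum\gamma_j(t_m)\mathsf P(B_j),$$
summing over $j=0\ldots N-1$, over the four terms, and over $m$. The remainder in (\ref{step}) is the sum of the terms $\gamma_N(t_m)B_N$. At each point at most two indices $m$ contribute, so all the stated bounds hold.
\end{proof}

\section{The ``stage'' at a variable scale: a proof of Theorem \ref{th_stage}}\label{sec_stage}

\begin{proof}[Proof of Theorem \ref{th_stage}]
{\bf 1. (Parameters)} Apply Lemma \ref{lem_dec} to $K$. Let $\theta=\min\{k,2\}$, so that $\alpha_k=\theta/(4-\theta)$. Since $\alpha<\alpha_k$, there is an integer $L\geq1$ with:
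$$\frac{\theta L}2-1\geq\alpha\Big(I+1+\big(2-\frac\theta2\big)L\Big).$$
Put $N=2L$. For a large number $\sigma$, to be chosen depending on $M$, $\eta$ and the fixed data, define:
$$\Sigma=\sigma^L,\qquad\Lambda=\sigma^{I+1}\Sigma^{2-\theta/2},\qquad\lambda_i=\sigma^{i+1}\mu\;\;(i=0\ldots I),\qquad\lambda_{I+1}=\Sigma\lambda_I.$$
Then $\sigma^{-N}=\Sigma^{-2}$ and $\lambda_{I+1}\leq\Lambda\mu$. The choice of $L$ gives:
\begin{equation}\label{par}
\Lambda^{-\alpha}\geq\sigma\Sigma^{-\theta/2},\qquad\Lambda^{1-\alpha}\geq\sigma^{I+2}\Sigma^{2-\theta}.
\end{equation}
Also, $\Lambda^{-2\alpha}\leq\eta$ for large $\sigma$. The constants below do not depend on $\sigma$.

\smallskip

{\bf 2. (Smoothing)} Let $\bar F=S_{\lambda_0}F$, and $H^p=S_{\lambda_0}\nabla^2v^p$ for $1\leq p\leq\theta$. By Lemma \ref{lem_moll}, $\bar F=O_{\lambda_0}(\rho^2)$, and each entry of $H^p$ is $O_{\lambda_0}$ of the bound that (\ref{adm}) gives for the same entry of $\nabla^2v^p$. Moreover:
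\begin{equation}\label{rough}
|F-\bar F|_{\lambda_0}\leq C\Sigma^{-2}\rho^2,\qquad|\nabla^2v^p-H^p|_{\lambda_0}\leq C\Sigma^{-2}\,\Sigma^{p-1}\frac{\rho\mu}r.
\end{equation}

\smallskip

{\bf 3. (Amplitudes)} Starting from $Q^{(0)}=0$, define for $j=0\ldots L-1$:
$$a_i^{(j)}=\rho\,\mathfrak a_i\Big(\frac{\bar F-Q^{(j)}}{\rho^2}\Big),\qquad Q^{(j+1)}=\sum_{i=1}^IQ_{\lambda_i}\big(a_i^{(j)}\big).$$
Suppose that $Q^{(j)}=O_{\lambda_0}(\sigma^{-2}\rho^2)$. The argument of $\mathfrak a_i$ then lies within $C\sigma^{-2}$ of $F/\rho^2\in K$. So for large $\sigma$ the functions $a_i^{(j)}$ are well defined, with $a_i^{(j)}\geq\rho/C$ and $a_i^{(j)}=O_{\lambda_0}(\rho)$. As $\lambda_i\geq\sigma\lambda_0$ for $i\geq1$, it follows that $Q^{(j+1)}=O_{\lambda_0}(\sigma^{-2}\rho^2)$.

Next, suppose that $Q^{(j)}-Q^{(j-1)}=O_{\lambda_0}(\sigma^{-2j}\rho^2)$, which holds for $j=1$. The mean value formula gives $a_i^{(j)}-a_i^{(j-1)}=O_{\lambda_0}(\sigma^{-2j}\rho)$. Since $Q_{\lambda_i}$ is quadratic, we get $Q^{(j+1)}-Q^{(j)}=O_{\lambda_0}(\sigma^{-2j-2}\rho^2)$. Thus the amplitudes $a_i\doteq a_i^{(L-1)}$ satisfy:
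\begin{equation}\label{kal}
\bar F=\sum_{i=1}^{I+1}a_i^2\,\xi_i\otimes\xi_i+\sum_{i=1}^IQ_{\lambda_i}(a_i)+O_{\lambda_0}(\Sigma^{-2}\rho^2).
\end{equation}

\smallskip

{\bf 4. (The first $I$ corrugations)} For $i=1\ldots I$ in turn, we apply Lemma \ref{lem_step} with the exponent $1$ in place of $\theta$, the frequencies $(\lambda_{i-1},\lambda_i)$, the directions $(\xi_i,e_2)$, the amplitude $a_i$, and:
$$H=H^1+\sum_{j<i}\nabla^2u_j=O_{\lambda_{i-1}}\Big(\frac{\rho\lambda_{i-1}}r\Big).$$
This produces $u_i$, $Z_i$ and $g_i=O_{\lambda_i}(\rho^2/\sigma)$. The remainder in (\ref{step}) is $O_{\lambda_i}(\Sigma^{-2}\rho^2)$.

\smallskip

{\bf 5. (The last corrugation)} For large $\sigma$ we have $a_{I+1}^2-\sum_{i\leq I}g_i\geq\rho^2/C$, and so:
$$\bar a\doteq\Big(a_{I+1}^2-\sum_{i=1}^Ig_i\Big)^{1/2}=O_{\lambda_I}(\rho).$$
We apply Lemma \ref{lem_step} with the exponent $\theta$, the frequencies $(\lambda_I,\lambda_{I+1})$, the directions $(e_2,e_1)$ and the amplitude $\bar a$. Now $\nu=1/\Sigma$. If $k=1$ we take $H=H^1+\sum_{j\leq I}\nabla^2u_j$, which is $O_{\lambda_I}(\rho\lambda_I/r)$. If $k\geq2$ we take $H=H^2$, whose three entries have the required sizes by step 2 and $\mu\leq\lambda_I$. We obtain $u_{I+1}$ and $Z_{I+1}$, for which the right hand side of (\ref{step}) equals:
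$$\bar a^2\,e_2\otimes e_2+O_{\lambda_{I+1}}(\Sigma^{-\theta}\rho^2).$$

\smallskip

{\bf 6. (Conclusion)} Let $p(i)=1$ for $i\leq I$, and $p(I+1)=\theta$. Starting from $(v_0,w_0)=(v,w)$, set:
$$v_i=v_{i-1}+u_ie_{p(i)},\qquad w_i=w_{i-1}+Z_i-u_i\nabla v_{i-1}^{p(i)},\qquad(\tilde v,\tilde w)=(v_{I+1},w_{I+1}).$$
The bounds (\ref{st2}) follow from (\ref{step2}), because:
$$\tilde w-w+(\nabla v)^T(\tilde v-v)=\sum_i\big(Z_i-u_i\nabla(v_{i-1}-v)^{p(i)}\big).$$
By (\ref{pert}), the increment $\E(v_i,w_i)-\E(v_{i-1},w_{i-1})$ is the left hand side of the $i$-th identity (\ref{step}), minus $u_i(\nabla^2v^{p(i)}-H^{p(i)})$. By (\ref{step2}) and (\ref{rough}), the last term is at most $C\Sigma^{-2}\rho^2$ when measured by $|\cdot|_{\Lambda\mu}$. We sum over $i$ and use (\ref{kal}), (\ref{rough}), the definition of $\bar a$, and (\ref{par}):
$$|\E(\tilde v,\tilde w)-\E(v,w)-F|_{\Lambda\mu}\leq C\Sigma^{-\theta}\rho^2\leq\frac C{\sigma^2}(\Lambda^{-\alpha}\rho)^2.$$
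This is (\ref{st1}) for large $\sigma$.

It remains to check admissibility. By (\ref{step2}), $|\nabla^2u_i|_{\Lambda\mu}\leq C\rho\lambda_i/r$ for all $i$, and:
$$\Sigma\,|\partial_{11}u_{I+1}|_{\Lambda\mu}+|\partial_{12}u_{I+1}|_{\Lambda\mu}+\frac1\Sigma|\partial_{22}u_{I+1}|_{\Lambda\mu}\leq C\frac{\rho\lambda_I}r.$$
Hence, both for $k=1$ and for $k\geq2$, the left hand sides of (\ref{adm}) written for $\tilde v$ and $\Lambda\mu$ are at most:
$$C\sigma^{I+1}\Sigma^{2-\theta}\frac{\rho\mu}r\leq\frac C\sigma\cdot\frac{(\Lambda^{-\alpha}\rho)(\Lambda\mu)}r,$$
by (\ref{par}). Taking $\sigma\geq C$ completes the proof.
\end{proof}

\section{The Nash-Kuiper scheme for a vanishing defect: a proof of Theorem \ref{th_NK}}\label{sec_NK}

\begin{proof}[Proof of Theorem \ref{th_NK}]
{\bf 1. (Constants)} Let $r$ be given by Lemma \ref{lem_scale} for $\varrho=\mathrm{tr}\,\D$, so that $U=\{\D\neq0\}$. The values of $\D/r^\beta$ on $U$, together with $\Id_2$, lie in a compact set $K_0$ of positive definite matrices. Choose $\eta\in(0,1)$ so that the closed $2\eta$-neighbourhood $K$ of $K_0$ still consists of positive definite matrices. Let $N$ be as in Theorem \ref{th_stage}. By Lemma \ref{lem_moll}, there is $M_0\geq1$ such that:
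$$|S_\mu\D|_\mu\leq M_0r^\beta,\qquad|r^\beta\Id_2|_\mu+r^\beta\leq M_0r^\beta\qquad\mbox{ for all }\mu\geq1.$$
Take $\Lambda$ and $\Sigma$ from Theorem \ref{th_stage}, applied with $2M_0$ and $\eta/2$. For a large $\mu_0$, put:
$$\mu_q=\Lambda^q\mu_0,\qquad\rho_q=\Lambda^{-\alpha q}r^{\beta/2}.$$

\smallskip

{\bf 2. (Induction)} We construct pairs $(v_q,w_q)$, smooth on $U$, such that $v_q$ is $(\rho_q,\mu_q)$-admissible and $F_q\doteq S_{\mu_q}\D+\E(v,w)-\E(v_q,w_q)$ satisfies:
\begin{equation}\label{ind}
\dist(F_q/\rho_q^2,K_0)\leq\eta,\qquad|F_q|_{\mu_q}\leq M_0\rho_q^2.
\end{equation}
The pair $(v_0,w_0)=(v,w)$ qualifies when $\mu_0$ is large. Indeed, (\ref{ind}) follows from Lemma \ref{lem_moll}(ii) and the choice of $M_0$. Admissibility holds because the derivatives of $v$ are bounded on $U$, while $\rho_0\mu_0/r\geq\mu_0$.

Given $(v_q,w_q)$, put $F=F_q-\rho_{q+1}^2\Id_2$. Since $\Lambda^{-2\alpha}\leq\eta/2$, this field meets the assumptions of Theorem \ref{th_stage}. Let $(v_{q+1},w_{q+1})$ be the resulting pair. Then:
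$$F_{q+1}-\rho_{q+1}^2\Id_2=\big(S_{\mu_{q+1}}\D-S_{\mu_q}\D\big)-\big(\E(v_{q+1},w_{q+1})-\E(v_q,w_q)-F\big).$$
From (\ref{st1}), Lemma \ref{lem_moll}(ii) and $2\alpha\leq\beta$, we get:
$$|F_{q+1}-\rho_{q+1}^2\Id_2|_{\mu_{q+1}}\leq C\Big(\frac r{\mu_q}\Big)^\beta+\frac\eta2\rho_{q+1}^2\leq\Big(C\Lambda^{2\alpha}\mu_0^{-\beta}+\frac\eta2\Big)\rho_{q+1}^2.$$
For $\mu_0$ large, independently of $q$, this is at most $\eta\rho_{q+1}^2$. So (\ref{ind}) holds at $q+1$.

\smallskip

{\bf 3. (Convergence in $\C^1$)} Constants may now depend on $\Lambda$ and $\Sigma$, but not on $q$ or $\mu_0$. By (\ref{st2}), $|\nabla(v_{q+1}-v_q)|\leq C\rho_q$, so the gradients $\nabla v_q$ are uniformly bounded. Admissibility bounds the second and third derivatives of the perturbed components of $v_q$ by $C\mu_q/r$ and $C(\mu_q/r)^2$. Hence (\ref{st2}) shows that $Y_q=(v_{q+1}-v_q,w_{q+1}-w_q)$ obeys:
\begin{equation}\label{incr}
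|\nabla^jY_q|\leq C\rho_q(\mu_q/r)^{j-1}\qquad\mbox{ for }j=0,1,2.
\end{equation}
The series $Y=\sum_qY_q$ therefore converges in $\C^1$ on $U$, and:
$$|Y|\leq Cr^{1+\beta/2}/\mu_0,\qquad|\nabla Y|\leq Cr^{\beta/2}\leq Cr^\alpha.$$
Since $r$ is Lipschitz and vanishes outside $U$, the extension of $Y$ by $0$ is in $\C^1(\R^2)$, with $\nabla Y=0$ outside $U$. Set $(\tilde v,\tilde w)=(v,w)+Y$. The bound by $\epsilon$ holds for large $\mu_0$. As $F_q\to0$ and $S_{\mu_q}\D\to\D$, the required equation holds on $U$. It holds trivially outside $U$.

\smallskip

{\bf 4. (The H\"older estimate)} Let $x\neq y$ and $h=|x-y|$. If $h\geq r(x)$, then $r(y)\leq2h$, and so $|\nabla Y(x)|+|\nabla Y(y)|\leq Ch^\alpha$. If $h<r(x)$, then $r$ is comparable to $r(x)$ on the segment $[x,y]$, and (\ref{incr}) gives:
$$|\nabla Y(x)-\nabla Y(y)|\leq Cr(x)^\alpha\sum_{q\geq0}\Lambda^{-\alpha q}\min\Big\{1,\frac{h\mu_0\Lambda^q}{r(x)}\Big\}\leq C(\mu_0h)^\alpha.$$
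In the last step we split the sum where the two entries of the minimum cross, and used $0<\alpha<1$. Thus $Y\in\C^{1,\alpha}(\R^2)$.
\end{proof}

\section{A proof of Theorem \ref{th_main}}\label{sec_main}

In a collar $0\leq t\leq2t_0$ of $\partial\omega$ we use the coordinates $x=\gamma(s)+tn(s)$, where $\gamma$ parametrises $\partial\omega$ by arclength. The frame $\tau,n$ and the curvature $\kappa$ are functions of $s$ alone, and $J\doteq1-\kappa t\geq\frac12$. Define on $\partial\omega$:
$$a=\partial_t\D_{\tau\tau},\qquad b=\D_{nn},\qquad V=(\nabla^2v)_{\tau\tau}\in\R^k.$$
By (\ref{sub}) we have $a>0$, $b\geq0$, and $\D=b\,n\otimes n$ on $\partial\omega$. The argument revolves around the following quadratic polynomial, whose coefficients depend on $s$:
$$\Phi(p)=a+\kappa b+\langle V,p\rangle-\frac\kappa2|p|^2,\qquad p\in\R^k.$$

\begin{lemma}\label{lem_disc}
For all $p\in\R^k$ there holds:
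$$\B=|V|^2+2\kappa(a+\kappa b)=|V-\kappa p|^2+2\kappa\Phi(p).$$
\end{lemma}
\begin{proof}
The second equality is immediate. For the first, note that $\E=\E(v,w)$ satisfies:
$$\partial_{ij}w^l+\langle\partial_{ij}v,\partial_lv\rangle=\partial_i\E_{jl}+\partial_j\E_{il}-\partial_l\E_{ij}.$$
We contract with $\tau,\tau,n$ and substitute $\E=A-\D$. On $\partial\omega$ we have $(\partial_\tau\D)_{\tau n}=-\kappa b$, because $n'=-\kappa\tau$. Therefore:
$$\langle(\nabla^2w)_{\tau\tau},n\rangle+\langle V,\partial_nv\rangle=2(\partial_\tau A)_{\tau n}-(\partial_nA)_{\tau\tau}+2\kappa b+a.$$
Further, $w''=(\nabla^2w)_{\tau\tau}+\kappa\partial_nw$ and $\langle\partial_nw,n\rangle=A_{nn}-b-\frac12|\partial_nv|^2$. The bracket in (\ref{Bdef}) thus equals $a+\kappa b-\langle V,\partial_nv\rangle-\frac\kappa2|\partial_nv|^2$. Since $v''=V+\kappa\partial_nv$, the claim follows.
\end{proof}

\noindent Let $Z=y\tau+zn$. By (\ref{pert}), the defect $\bar\D$ of the pair $(v+u,\,w+Z-(\nabla v)^Tu)$ has the components:
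\begin{equation}\label{comp}
\begin{split}
&\bar\D_{nn}=\D_{nn}+(u\cdot\nabla^2v)_{nn}-\frac12|\partial_tu|^2-\partial_tz,\\
&\bar\D_{\tau n}=\D_{\tau n}+(u\cdot\nabla^2v)_{\tau n}-\frac{\langle\partial_su,\partial_tu\rangle}{2J}-\frac12\Big(\partial_ty+\frac{\partial_sz+\kappa y}J\Big),\\
&\bar\D_{\tau\tau}=\D_{\tau\tau}+(u\cdot\nabla^2v)_{\tau\tau}-\frac{|\partial_su|^2}{2J^2}-\frac{\partial_sy-\kappa z}J.
\end{split}
\end{equation}
The next lemma changes the normal derivative of $v$ by a given field $P$, without changing the boundary values.

\begin{lemma}\label{lem_layer}
Assume (\ref{sub}), and let $P\in\C^\infty(\partial\omega,\R^k)$ satisfy one of the following on $\partial\omega$:
\begin{itemize}
\item[(a)] $\Phi(P)>0$. In this case put $\beta=1$.
\item[(b)] $b=0$, $\Phi(P)=0$ and $a+\frac\kappa2|P|^2>0$. In this case put $\beta=2$.
\end{itemize}
Then there are $\bar v,\bar w\in\C^\infty(\bar\omega)$, equal to $v,w$ on $\partial\omega$ and as close to them in $\C^0$ as we wish, whose defect satisfies, for some $C>1$:
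\begin{equation}\label{layer}
C^{-1}\dist(\cdot,\partial\omega)^\beta\,\Id_2\leq A-\E(\bar v,\bar w)\leq C\,\dist(\cdot,\partial\omega)^\beta\,\Id_2.
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1. (Profiles)} Fix a smooth nonincreasing $\vartheta:[0,\infty)\to[0,1]$, with $\vartheta(T)=1-T$ near $0$ and $\vartheta=0$ for $T\geq1$. Put $p(s,T)=\vartheta(T)P(s)$. In case (b), let $q=0$. In case (a), for a small $\eta>0$, let:
$$q(s,T)=(1-\vartheta)b+\vartheta(1-\vartheta)\Big(\frac12|P|^2+\eta\Big).$$
In both cases $p=0$ and $q=b$ for $T\geq1$. Since $\Phi(\vartheta P)=(1-\vartheta)\Phi(0)+\vartheta\Phi(P)+\frac\kappa2\vartheta(1-\vartheta)|P|^2$, there is $c_1>0$ with:
$$\Phi(p)-\kappa q=\left\{\begin{array}{ll}(1-\vartheta)a+\vartheta\Phi(P)-\kappa\eta\vartheta(1-\vartheta)\geq c_1&\mbox{ in case (a)},\\[1mm](1-\vartheta)\big(a+\vartheta\frac\kappa2|P|^2\big)\geq c_1(1-\vartheta)&\mbox{ in case (b)}.\end{array}\right.$$
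Define $G(s,T)=\int_0^T(\Phi(p)-\kappa q)\dd T'$. Then $G\geq c_2T\min\{T,1\}$ for some $c_2>0$, and $G\geq aT-C$.

Let $\Theta(T)=T/(T+R)$. We claim that for a large constant $R$:
\begin{equation}\label{Theta}
\Theta\leq1-\vartheta,\qquad\Theta aT\leq G\qquad\mbox{ for all }s\mbox{ and all }T\geq0.
\end{equation}
The first inequality is clear. For the second, let $T_R=c_2R/\max a$ and assume $T_R\geq1$. If $T\leq T_R$, then $\Theta a\leq c_2\min\{T,1\}$. If $T\geq T_R$, then $aT-\Theta aT\geq\frac a2\min\{T_R,R\}$, which exceeds $C$ for large $R$. This proves (\ref{Theta}).

\smallskip

{\bf 2. (The layer)} Let $0<h<t_0$. From now on $p,q,G,\Theta$ are evaluated at $T=t/h$, and $t_h\doteq\min\{t,h\}$. The symbol $O(\cdot)$ denotes a bound uniform in $h$, valid also for each derivative in $s$. Define $u,z,y$ in the collar by zero initial values at $t=0$ and by the linear equations:
\begin{equation*}
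\begin{split}
&\partial_tu=p,\\
&\partial_tz=b-q-\frac12|p|^2+(1-\Theta)(\D_{nn}-b)+(u\cdot\nabla^2v)_{nn},\\
&\partial_ty+\frac{\kappa y}J=2(1-\Theta)\D_{\tau n}+2(u\cdot\nabla^2v)_{\tau n}-\frac{\langle\partial_su,p\rangle+\partial_sz}J.
\end{split}
\end{equation*}
By (\ref{comp}), these choices give $\bar\D_{nn}=\Theta\D_{nn}+q-\Theta b$ and $\bar\D_{\tau n}=\Theta\D_{\tau n}$.

We now compute $\bar\D_{\tau\tau}$. Note that $u=O(t_h)$ and $(1-\Theta)t=O(t_h)$, while $\D_{nn}-b$ and $\D_{\tau n}$ are $O(t)$. It follows that:
$$z=z_0+O(t\,t_h),\qquad z_0\doteq\int_0^t\Big(b-q-\frac12|p|^2\Big)\dd t'=O(t_h),\qquad y=O(t\,t_h).$$
Hence $\bar\D_{\tau\tau}=\D_{\tau\tau}+\langle u,V\rangle+\kappa z_0+O(t\,t_h)$. By the definition of $G$, we have $at+\langle u,V\rangle+\kappa z_0=hG$. Also $(1-\Theta)(\D_{\tau\tau}-at)=O(t\,t_h)$. Altogether:
\begin{equation}\label{Dbar}
\bar\D=\Theta\D+(q-\Theta b)\,n\otimes n+\big(h(G-\Theta aT)+O(t\,t_h)\big)\,\tau\otimes\tau.
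\end{equation}

\smallskip

{\bf 3. (Positivity)} Since $t_h\leq(1+R)h\Theta$, the error in (\ref{Dbar}) is at most $Ch\Theta t$. By (\ref{sub}), it is absorbed by $\frac12\Theta\D$ when $h$ is small. Thus:
$$\bar\D\geq\frac12\Theta\D+(q-\Theta b)\,n\otimes n+h(G-\Theta aT)\,\tau\otimes\tau,$$
and the last two terms are nonnegative by (\ref{Theta}). In particular, $\bar\D>0$ for $t>0$.

Multiply $u$ and $Z$ by a fixed cut-off in $t$, equal to $1$ on $[0,t_0]$ and to $0$ near $2t_0$. Define $(\bar v,\bar w)=(v+u,\,w+Z-(\nabla v)^Tu)$. This pair equals $(v,w)$ on $\partial\omega$ and differs from it by $O(h)$. For $t\geq t_0$, the fields $u,Z$ and their first derivatives are $O(h)$. There the new defect is $\D+O(h)$, so it remains positive definite.

Fix a small $h$. It remains to check (\ref{layer}) as $t\to0$, with constants that may depend on $h$. In case (a), $\bar\D$ vanishes at $t=0$. Moreover $q-\Theta b\geq\eta\vartheta(1-\vartheta)$ and $G-\Theta aT\geq c_1T-aT^2/R$, and both are bounded below by a positive multiple of $t$. In case (b), $q=b=0$ and $G\leq CT^2$, so (\ref{Dbar}) gives $|\bar\D|\leq Ct^2$. The lower bound comes from $\frac12\Theta\D$.
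\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
{\bf 1. (Reduction)} Suppose that Lemma \ref{lem_layer} applies. Extend $\bar v,\bar w$ smoothly to $\R^2$, and extend $A-\E(\bar v,\bar w)$ by zero outside $\omega$. This last field is smooth on $\bar\omega$, so by (\ref{layer}) its extension lies in $\C^\beta(\R^2)$ and satisfies the assumptions of Theorem \ref{th_NK}. The solutions given by that theorem equal $(v,w)$ on $\partial\omega$. Hence (\ref{DP}) is flexible in $\C^{1,\alpha}$ throughout the range (\ref{range}).

\smallskip

{\bf 2. (Proof of (i) and (iv))} By step 1, it suffices to find a smooth $P$ with $\Phi(P)>0$. Under the assumptions of (iv) we have $\kappa b\geq0$, so $P=0$ works.

Let $k\geq2$ and $\Omega_s=\{p\in\R^k:\Phi(p)>0\}$. If $\kappa(s)\geq0$, this set is convex and contains $0$. If $\kappa(s)<0$, it is the complement of a closed ball, of a point, or of the empty set. So each $\Omega_s$ is nonempty and path connected, and the set $\{(s,p):p\in\Omega_s\}$ is open. Divide $\partial\omega$ into finitely many closed arcs, on each of which one constant vector belongs to all $\Omega_s$. At a common endpoint $s_0$ of two arcs, join the two vectors by a path in $\Omega_{s_0}$. This path lies in $\Omega_s$ for all $s$ in a short arc around $s_0$, and we let $P$ traverse it over that arc. We obtain a continuous $P$ with $\Phi(P)>0$, which we then mollify.

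\smallskip

{\bf 3. (Proof of (ii))} By Lemma \ref{lem_disc}, $\B>0$ wherever $\kappa>0$. Assume now that $\B>0$ on all of $\partial\omega$. By step 2 and Lemma \ref{lem_layer}(a), we may replace $(v,w)$ by a nearby pair that satisfies (\ref{sub}) and has $b=0$. The boundary values, and hence $\B$, are unchanged.

On the closed set $\{\kappa\leq0\}$ we have $|V|^2=\B-2\kappa a>0$. Cover this set by finitely many closed arcs on which $V\neq0$. Since the unit sphere of $\R^k$ is connected, there is a smooth unit field $e:\partial\omega\to\R^k$ that equals $-V/|V|$ on these arcs. Put:
$$X=\langle e,V\rangle,\qquad W=(X^2+2\kappa a)^{1/2},\qquad P=\frac{2a}{W-X}\,e.$$
Where $\kappa\leq0$, we have $W=\B^{1/2}>0>X$. Where $\kappa>0$, we have $W>|X|$. So $P$ is smooth, with $a=\frac12|P|(W-X)$ and $\kappa|P|=W+X$. Consequently:
$$\Phi(P)=a+|P|X-\frac12|P|(W+X)=0,\qquad a+\frac\kappa2|P|^2=|P|W>0.$$
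Thus Lemma \ref{lem_layer}(b) applies, and step 1 with $\beta=2$ gives (ii).

\smallskip

{\bf 4. (Proof of (iii))} Let $(\tilde v,\tilde w)\in\C^{1,\alpha}(\bar\omega)$ solve (\ref{DP}). The fields $u=\tilde v-v$ and $Z=\tilde w-w+(\nabla v)^Tu$ vanish on $\partial\omega$, and they satisfy (\ref{comp}) with $\bar\D=0$. Let $P=\partial_tu(\cdot,0)$. At $t=0$, the first two equations in (\ref{comp}) give:
$$\partial_tz=b-\frac12|P|^2,\qquad\partial_ty=0.$$
Multiply the third equation by $J\varphi(s)/t$, where $\varphi\in\C^\infty(\partial\omega)$. Integrate in $s$, moving the derivative from $y$ to $\varphi$. As $t\to0$, the quotients $u/t$, $z/t$ and $y/t$ converge uniformly to the normal derivatives. We obtain:
$$\int_{\partial\omega}\varphi\,\Phi(P)\dd s=\lim_{t\to0}\frac1{2t}\int_{\partial\omega}\varphi\,\frac{|\partial_su(s,t)|^2}J\dd s.$$
Since $\partial_su(s,0)=0$, we have $|\partial_su|\leq Ct^\alpha$. For $\alpha>1/2$ the limit is therefore zero, so $\Phi(P)=0$ on $\partial\omega$. By Lemma \ref{lem_disc}, $\B=|V-\kappa P|^2\geq0$ everywhere. At a point with $\B=\kappa=0$ we would have $V=0$, and then $\Phi(P)=a>0$, which is impossible. This proves (iii).
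\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sharp}]
The flexibility statements are parts (i) and (ii) of Theorem \ref{th_main}. Suppose that $\kappa\leq0$ at some point. Take $v=0$, $w=0$ and $A=\psi\,\Id_2$, where $\psi\in\C^\infty(\bar\omega)$ is positive in $\omega$ and equals $\dist(\cdot,\partial\omega)$ near $\partial\omega$. Then (\ref{sub}) holds and $\B=2\kappa$, so part (iii) applies.
\end{proof}

\section{Application: the Dirichlet problem for the Monge-Amp\`ere system}\label{sec_app}

We conclude with the consequence for (\ref{MA}), in which only $v$ is prescribed on the boundary.

\begin{theorem}\label{th_MA}
Let $\omega\subset\R^2$ be a smooth bounded domain. Let $f\in\C^\infty(\bar\omega)$ and $v\in\C^\infty(\bar\omega,\R^k)$ satisfy $\Det\nabla^2v<f$ in $\omega$. Then $v$ is a uniform limit of weak solutions to (\ref{MA}) that equal $v$ on $\partial\omega$ and belong to $\C^{1,\alpha}(\bar\omega,\R^k)$, in each of the following cases:
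\begin{itemize}
\item[(i)] $k=1$ and $\alpha<1/3$,
\item[(ii)] $k\geq2$ and $\alpha=1/2$,
\item[(iii)] $k\geq2$, $\kappa>0$ on $\partial\omega$, and $\alpha<1$.
\end{itemize}
In particular, if $f>0$, then every smooth boundary datum is attained by infinitely many weak solutions of this regularity.
\end{theorem}
\begin{proof}
Solve $-\Delta\psi=f-\Det\nabla^2v$ in $\omega$, with $\psi=0$ on $\partial\omega$. The solution is smooth on $\bar\omega$. By the maximum principle and Hopf's lemma, $\psi\geq c\,\dist(\cdot,\partial\omega)$. Put $w=0$ and $A=\E(v,0)+\psi\,\Id_2$. Then (\ref{sub}) holds with $\D=0$ on $\partial\omega$, and:
$$-\mathrm{curl}\,\mathrm{curl}\,A=\Det\nabla^2v-\Delta\psi=f.$$
Theorem \ref{th_main} now yields the approximating solutions. If $f>0$, let $v$ be the harmonic extension of the boundary datum. Then $\Det\nabla^2v=-|\partial_{11}v|^2-|\partial_{12}v|^2<f$. This field is a limit of solutions without being one, so there are infinitely many of them.
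\end{proof}

\end{document}
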